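\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\iddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[2]{\medskip\noindent\textit{\textbf{Step #1}. #2}\par\smallskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
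\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\textsc{$L^2$ extension beyond log-canonical centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove an $L^2$ extension theorem of Ohsawa--Takegoshi type in which the subvariety need not be a log-canonical center. The hypotheses are positivity of the subadjoint line bundle and positivity of syzygies. Conversely, we show that extension with a uniform constant forces subadjunction. These results give the exact positivity threshold for $L^2$ extension from every submanifold of projective space.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we prove an $L^2$ extension theorem (Theorem~\ref{main}) for subvarieties which are not assumed to be log-canonical centers, together with a partial converse (Theorem~\ref{converse}). Let $Z\subsetneq X$ be an irreducible subvariety of a normal complex projective variety, and let $K_X+L$ be a $\QQ$-line bundle on $X$. We call
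$$M:=(K_X+L)|_Z-K_Z$$
the \emph{subadjoint line bundle}. Let $g$ and $h$ be hermitian metrics of $L$ and $M$, defined on dense Zariski open subsets of $X_{\rm reg}$ and $Z_{\rm reg}$. We say that \textbf{uniform extension} holds if there is a constant $C$ with the following property.

\medskip
\noindent $(*)$ \textit{Let $B$ be any $\QQ$-line bundle on $X$ such that $P=K_X+L+B$ is integral, and let $b$ be any singular metric of $B$ with nonnegative curvature current. Then each $s\in H^0(Z,P|_Z)$ with $\int_Z|s|^2\,h\,b<\infty$ is the restriction of some $S\in H^0(X,P)$ with}
$$\int_X|S|^2\,g\,b\ \le\ C\int_Z|s|^2\,h\,b .$$

\begin{question}[{Kim \cite[Question 1.1]{K10}}]\label{question}
For which $(X,Z,L,g,h)$ does uniform extension hold?
\end{question}

Kim's main theorem \cite[Theorem 4.2]{K10} gives $(*)$ when $Z\not\subset X_{\rm sing}$ is a maximal lc center of an lc pair $(X,D)$ and $L=D+A$ with $A$ ample. There $h$ comes from Kawamata's subadjunction \cite{Ka98}. The theory has since been refined in several ways. For smooth $X$, Demailly \cite{D16} replaced the ampleness by two semipositivity conditions, and Kim \cite{K19,K23} described the measure which appears in Demailly's theorem. Optimal constants were found in \cite{GZa,ZZ}. Further developments concern lc-measures \cite{CC}, non-analytic singularities \cite{KW} and cohomology classes \cite{QZZ}.

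In all of these results, $Z$ arises from the singularities of a positively curved metric of $L$. Kim proposed in \cite{K10} that this is the natural setting for Question~\ref{question}. We show that the metric can be dispensed with. It suffices to assume analogues of its two usual consequences, subadjunction and vanishing.

\medskip
\noindent\textbf{Main Theorem} (see \textbf{Theorem~\ref{main}} and \textbf{Corollary~\ref{singular}} for singular $Z$, $h$ and $X$).
\textit{Let $Z\subset X$ be projective manifolds and $n=\dim X$. Assume that
\begin{enumerate}
\item[{\rm (S)}] $M$ is ample, and
\item[{\rm (V)}] possibly after pulling back to a finite cover of $X$, there is an exact sequence $F_n\to\dots\to F_1\to\II_Z\to0$ with vector bundles $F_j$ such that each $F_j\otimes L$ is Nakano positive.
\end{enumerate}
Then uniform extension holds for smooth metrics $g$ and $h$.}
\medskip

Every lc center considered in \cite{K10} satisfies these hypotheses on a log-resolution (Proposition~\ref{lc}). The new class is strictly larger. For a point of a principally polarized abelian variety $(X,\Theta)$ and $L=t\Theta$, uniform extension holds exactly when $t>1$. Yet on a surface of Picard number one, the point is not an lc center of any $D\equiv t\Theta$ with $t\le 8/7$ (Theorem~\ref{abelian}).

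Our second result says that (S) is necessary, up to the boundary of the cone, on every projective manifold and in every codimension.

\begin{theorem}[see Theorem~\ref{converse}]
Let $Z\subset X$ be projective manifolds. If uniform extension holds for smooth $g$ and $h$, then $M$ is nef. If it holds for smooth $g$ and some $h$ with poles of finite order along a divisor, then $M$ is pseudo-effective.
\end{theorem}

Together, the two theorems determine how much positivity is needed on projective space. For a connected submanifold $Z\subsetneq\PP^n$, put
\begin{align*}
m(Z)&=\sup\{m\in\mathbf Z: H^0(\PP^n,\OO(m))\to H^0(Z,\OO(m))\text{ is not surjective}\},\\
\tau(Z)&=\inf\{x\in\QQ:\OO_Z(x)-K_Z\text{ is ample}\}.
\end{align*}

\begin{theorem}\label{threshold}
Let $L=\OO_{\PP^n}(t)$ with $t\in\QQ$, let $g$ and $h$ be smooth, and put
$$t_0=n+1+\max\{m(Z),\tau(Z)\}.$$
Uniform extension from $Z$ holds if $t>t_0$ and fails if $t<t_0$.
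\end{theorem}

For an arbitrary subvariety of $\PP^n$ with a positively curved metric $h$, Theorem~\ref{Pn} gives a necessary and sufficient condition.

We outline the proof of the Main Theorem. A sequence of weights $b_\al$ for which the constant blows up defines a single non-coherent sheaf $\GG$, whose sections are sequences with uniformly bounded norms. By (S), the classical Ohsawa--Takegoshi theorem extends the given sections to a disc bundle over $Z$ which maps submersively to $X$. These extensions form a section of a \emph{flat} $\OO_X$-module restricted to $Z$, and so give a class in $\bH^0(X,\GG\Lt\OO_Z)$. By (V), the obstruction to lifting this class to $H^0(X,\GG)$ vanishes.

\begin{remark}\textit{Sources of the method.}
The disc bundle is the local dominating spray of Forstneri\v c and L\'arusson \cite{FL}. Solving $\db$ equations along a complex goes back to H\"ormander \cite{Ho}; see \cite{AW} for the use of general free resolutions. The qualitative fact behind Theorem~\ref{abelian} is the preservation of vanishing of Pareschi and Popa \cite{PP}. The weights in Section~5 are modelled on the subgeodesics of \cite{BL}. Earlier converses to $L^2$ extension, such as \cite{DWZZ}, deduce positivity from sharp constants or from estimates for all tensor powers. Here the constant is arbitrary and $L$ is fixed.
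\end{remark}

\begin{remark}\textit{What is not proved.}
For general $X$ we do not obtain a necessary and sufficient condition, since we have no converse for (V). Theorem~\ref{threshold} does not decide the case $t=t_0$ in general. Our constant is not explicit. On lc centers themselves we claim no gain over \cite{D16,ZZ}; see Remark~\ref{compare}.
\end{remark}

\noindent\textbf{Notation and Conventions.}
Line bundles are written additively and metrics multiplicatively. A \emph{psh metric} has plurisubharmonic local weights. For a $\QQ$-divisor $\Delta$, $\eta_\Delta$ is the metric of $\OO(\Delta)$ given by its local equations. For an integral divisor $\Gamma$, $1_\Gamma$ is its canonical meromorphic section. As in \cite{K10}, $|S|^2gb$ is the volume form defined by the $(L+B)$-valued top form $S$. Sheaves are taken in the classical topology, $\Lt$ is the derived tensor product over the structure sheaf, and $\bH$ is hypercohomology. For multiplier ideals we follow \cite[Chapter 9]{L}. Unless stated otherwise, $X$ is smooth of dimension $n$, with a K\"ahler form $\omega$.

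\section{Preliminaries}

\subsection{Positive metrics on a subvariety}

\begin{definition}\label{positive}
A metric $h$ of $M$ is \textbf{positive} if there are a projective resolution $\nu:W\to Z$, an integral divisor $\Gamma$ on $W$ and $\ep>0$ such that
\begin{enumerate}
\item $\nu^*h=\eta_\Gamma\, h_1$, where $h_1$ is a locally integrable singular metric of $\nu^*(K_X+L)-K_W-\Gamma$ with curvature at least $\ep\nu^*\omega$;
\item the sheaf $\fa:=\nu_*\OO_W(-\Gamma)$ is contained in $\OO_Z$.
\end{enumerate}
\end{definition}

Thus $\fa$ is the sheaf of functions on $Z$ which are locally $L^2$ for $h$. The second condition holds if $Z$ is normal and $\nu_*\Gamma\ge0$. If $Z$ is smooth and $M$ is ample, a smooth metric of positive curvature is positive, with $\fa=\OO_Z$.

\subsection{$L^2$ estimates}

We use two standard theorems.

\begin{proposition}[{\cite[Th\'eor\`eme 5.1]{D82}}]\label{dbar}
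Let $(\Omega,\omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $n$. Let $E$ be a hermitian vector bundle and $\varphi$ a quasi-psh function with $\sqrt{-1}\Theta_E+\iddb\varphi\otimes{\rm Id}\ge\ep\,\omega\otimes{\rm Id}$ in the sense of Nakano, where $\ep>0$. For $q\ge1$, every $\db$-closed $E$-valued $(n,q)$-form $v$ in $L^2(e^{-\varphi})$ equals $\db u$ for some $u$ with $\norm{u}^2\le\ep^{-1}\norm{v}^2$.
\end{proposition}

The second is the theorem of Ohsawa--Takegoshi \cite{OT} and Manivel \cite{Ma}. The form below is the case $R(t)=e^{-t}$, $\alpha_0=\alpha_1=0$ of \cite[Theorem 1.1]{ZZ}.

\begin{proposition}\label{OT}
Let $Y$ be a weakly pseudoconvex K\"ahler manifold. Let $w$ be a section of a hermitian vector bundle of rank $m$, transverse to zero, with zero set $W$. Suppose that $\psi=m\log|w|^2$ is psh and $\psi\le-1$. Let $G$ be a line bundle with a metric $e^{-\varphi}$, where $\varphi$ is quasi-psh and $\varphi+\psi$ is psh. Then every holomorphic section $s$ of $(K_Y+G)|_W$ for which the right side below is finite has a holomorphic extension $\sigma$ with
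$$\int_Y|\sigma|^2e^{-\varphi}dV_Y\le\int_W|s|^2e^{-\varphi}dV[\psi].$$
Here $dV[\psi]$ is a smooth volume form on $W$ which does not depend on $(G,\varphi)$.
\end{proposition}

\subsection{Sections with values in a Banach space}

\begin{lemma}\label{banach}
Let $U$ be a polydisc, $E$ a vector bundle on a complex manifold $\Omega$, and $T:\OO(U)^a\to H^0(\Omega,E)$ a continuous linear map with closed image $R$. Let $\BB$ be a Banach space, and let $\sigma$ be a $\BB$-valued holomorphic section of $E$ with $\lambda\circ\sigma\in R$ for all $\lambda\in\BB^*$. Then $\sigma=T\sigma'$ for some $\sigma'\in\OO(U,\BB)^a$.
\end{lemma}

\begin{proof}
By Grothendieck \cite{Gr}, the functor $\widehat\otimes\,\BB$ preserves short exact sequences of nuclear Fr\'echet spaces, and $H^0(\Omega,E)\widehat\otimes\BB$ is the space of $\BB$-valued holomorphic sections. The image of $\sigma$ in $(H^0(\Omega,E)/R)\widehat\otimes\BB$ is annihilated by every $\lambda$, so it is zero. Hence $\sigma$ lies in $R\widehat\otimes\BB$, which is the image of $\OO(U)^a\widehat\otimes\BB$.
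\end{proof}

\subsection{A spray on a negative bundle}

\begin{lemma}[\cite{FL}]\label{spray}
There are an ample line bundle $H$, an integer $m$, a neighborhood $N_0$ of the zero section in $\pi:N=(H^{-1})^{\oplus m}\to X$, and a holomorphic map $p:N_0\to X$, such that $p$ is the identity on the zero section and $(\pi,p):N_0\to X\times X$ is a submersion.
\end{lemma}

\begin{proof}
Let $A$ be ample, and let $X^\times$ be the set of nonzero vectors in $A^{-1}$. The quotient $T_{X^\times}/\CC^*$ is a vector bundle on $X$ which surjects onto $T_X$. For large $k$, its twist by $H=kA$ is generated by sections $\xi_1,\dots,\xi_m$. Regard these as vector fields on $X^\times$, homogeneous of degree $k$. For a small vector $w=(t_1e^k,\dots,t_me^k)$ with $e\in X^\times$, follow the flow of $\sum t_j\xi_j$ from $e$ for time one and project to $X$. By homogeneity the resulting point $p(w)$ does not depend on $e$. The derivative of $p$ along the fiber at $w=0$ is surjective.
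\end{proof}

\section{The sheaf of bounded sequences}

Fix a smooth metric $g$ of $L$. Fix also a sequence $(B_\al,b_\al)_{\al\ge1}$ of $\QQ$-line bundles with psh metrics, such that each $P_\al=K_X+L+B_\al$ is integral.

\begin{definition}
For an open set $U\subset X$, let $\GG(U)$ be the space of sequences $S_\al\in H^0(U,P_\al)$ such that $\sup_\al\int_K|S_\al|^2\,g\,b_\al<\infty$ for every compact $K\subset U$.
\end{definition}

Then $\GG$ is a sheaf of $\OO_X$-modules. The derived tensor product of $\GG$ with a coherent sheaf can be computed from any finite locally free resolution of that sheaf.

\begin{proposition}\label{vanishing}
Let $F_n\to\dots\to F_1\to\KK\to0$ be an exact sequence of coherent sheaves, where the $F_j$ are vector bundles and each $F_j\otimes L$ is Nakano positive. Then $\bH^1(X,\GG\Lt\KK)=0$.
\end{proposition}

\begin{proof}
Let $F$ be a vector bundle. Let $\mathcal A^q$ be the sheaf of sequences $(u_\al)$ of $(n,q)$-forms with values in $F\otimes(L+B_\al)$, such that on each compact set the $L^2(b_\al)$ norms of $u_\al$ and $\db u_\al$ are bounded independently of $\al$. These sheaves are fine. The constant in Proposition~\ref{dbar} does not change when a psh metric is added. Applying that proposition on balls shows that $(\mathcal A^\bullet,\db)$ resolves $\GG\otimes F$. Hence $H^q(X,\GG\otimes F)=0$ for $q>n$. Applying it on $X$ gives $H^q(X,\GG\otimes F)=0$ for all $q\ge1$ if $F\otimes L$ is Nakano positive.

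Put $\KK_1=\KK$ and $\KK_{j+1}=\ker(F_j\to\KK_j)$. For $1\le j\le n$, the vanishing of $H^j(\GG\otimes F_j)$ gives an injection $\bH^j(\GG\Lt\KK_j)\to\bH^{j+1}(\GG\Lt\KK_{j+1})$. By the syzygy theorem $\KK_{n+1}$ is locally free, so the last of these groups is zero.
\end{proof}

Let $\mu:\widehat X\to X$ be a finite surjective morphism of projective manifolds. It is flat. Define $\widehat\GG$ on $\widehat X$ in the same way, using the bundles $K_{\widehat X}+\mu^*(L+B_\al)$ and the metrics $\mu^*(gb_\al)$.

\begin{lemma}\label{cover}
For coherent sheaves $\EE$ on $X$ there are natural injections
$$\bH^q(X,\GG\Lt\EE)\to\bH^q(\widehat X,\widehat\GG\Lt\mu^*\EE),$$
which commute with connecting maps.
\end{lemma}

\begin{proof}
The pull-back and the trace of $n$-forms multiply squared norms by at most $\deg\mu$. They therefore define $\OO_X$-linear maps $\GG\to\mu_*\widehat\GG\to\GG$, whose composite is multiplication by $\deg\mu$. Tensor with a locally free resolution of $\EE$, and use the exactness of $\mu_*$ and $\mu^*$.
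\end{proof}

\section{$L^2$ extension}

\subsection{Statement of the main theorem}

\begin{theorem}[$L^2$ extension]\label{main}
Let $X$ be a projective manifold of dimension $n$, $Z\subset X$ an irreducible subvariety, and $L$ a $\QQ$-line bundle with a smooth metric $g$. Let $h$ be a positive metric of $M$, with associated ideal $\fa\subset\OO_Z$. Suppose that there are a finite surjective morphism $\mu:\widehat X\to X$ from a projective manifold and an exact sequence
$$F_n\to\dots\to F_1\to F_0\to\mu^*\fa\to0,$$
with vector bundles $F_j$, such that
\begin{enumerate}
\item[{\rm (a)}] $F_j\otimes\mu^*L$ is Nakano positive for $1\le j\le n$;
\item[{\rm (b)}] the composite $F_0\to\mu^*\fa\to\mu^*\OO_Z$ lifts to a map $F_0\to\OO_{\widehat X}$.
\end{enumerate}
Then uniform extension holds for $(X,Z,L,g,h)$.
\end{theorem}

The Main Theorem of the introduction is the case $\fa=\OO_Z$, $F_0=\OO_{\widehat X}$. Singular ambient varieties are reached through birational models.

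\begin{corollary}\label{singular}
Let $X$ be a normal projective variety and $f:X'\to X$ a projective resolution. Let $Z'\subset X'$ be an irreducible subvariety with image $Z$. Write
$$f^*(K_X+L)=K_{X'}+L'+\Delta,$$
where $\Delta$ is a $\QQ$-divisor with $f_*\Delta\ge0$ whose support does not contain $Z'$. Suppose that $(X',Z',L',g',h')$ satisfies the hypotheses of Theorem~\ref{main}. Then uniform extension holds from $Z$ to $X$, with $g=g'\eta_\Delta$ and with $h$ the integral of $h'\eta_\Delta$ along the fibers of $Z'\to Z$.
\end{corollary}

\begin{proof}
Let $G$ be the round-up of the negative part of $\Delta$. It is effective and exceptional. Apply Theorem~\ref{main} to $f^*s\cdot1_G$, twisting by $f^*B+\Delta+G$ with the psh metric $f^*b\cdot\eta_{\Delta+G}$. Since $X$ is normal, the extension has the form $f^*S\cdot1_G$ with $S\in H^0(X,P)$. Then $S|_Z=s$, and the estimate on $X'$ is the one required.
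\end{proof}

\subsection{Proof of the main theorem}

\step{0}{A sequence of counterexamples}

Suppose that no constant works. Then for each integer $\al\ge1$ there are $(B_\al,b_\al)$ and $s_\al\in H^0(Z,P_\al|_Z)$ with $\int_Z|s_\al|^2hb_\al=1$, such that $s_\al$ has no extension of squared norm at most $\al$. Let $\GG$ be the sheaf attached to this sequence. Since $X$ is compact, we reach a contradiction if we find $(S_\al)\in H^0(X,\GG)$ with $S_\al|_Z=s_\al$ for all $\al$.

\step{1}{Extension to a disc bundle}

Take $N$, $\pi$, $p$ from Lemma~\ref{spray}, and $\nu$, $\Gamma$, $h_1$, $\ep$ from Definition~\ref{positive}. Fix a smooth metric $h_H$ of $H$ with curvature $\theta_H>0$. It defines a norm $|w|$ on $N$ with $\iddb\log|w|^2\ge\pi^*\theta_H$. Fix a smooth metric $h_0$ of $K_X+L$ with curvature $\theta$, and consider the form
$$\Xi=p^*\theta-\pi^*\theta+\ep\pi^*\omega+c\,\iddb|w|^2 .$$
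Along the zero section we have $T_N=T_X\oplus N$. There the sum of the first three terms restricts to $\ep\omega$ on $T_X$, and the last term is $c$ times the metric of the summand $N$. So for large $c$ the form $\Xi$ is positive along the zero section, and hence on $\{|w|\le\rho\}$ for some small $\rho>0$.

Let $Y=\{|w|<\rho\}\subset\nu^*N$. This is a weakly pseudoconvex K\"ahler manifold. We keep the letters $\pi:Y\to W$ and $p:Y\to X$; both maps are submersions. Since $K_Y=\pi^*(K_W+m\nu^*H)$, we have $p^*P_\al-\pi^*\Gamma=K_Y+G_\al$, where
$$G_\al=p^*B_\al+(p^*-\pi^*\nu^*)(K_X+L)+\pi^*\big(\nu^*(K_X+L)-K_W-\Gamma\big)-m\pi^*\nu^*H .$$
Give $G_\al$ the metric induced by $b_\al,h_0,h_1,h_H$, multiplied by $e^{-c|w|^2}$. Its curvature plus $m\,\iddb\log|w|^2$ is at least the pull-back of $\Xi$, which is semipositive.

Psh metrics are locally bounded below, so the finiteness of the norm of $s_\al$ shows that $\nu^*s_\al/1_\Gamma$ is a holomorphic section of $\nu^*P_\al-\Gamma$. Proposition~\ref{OT} extends it to $\sigma_\al\in H^0(Y,p^*P_\al-\pi^*\Gamma)$, with norm bounded independently of $\al$. As $h_1$ dominates a smooth metric, we get
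\begin{equation}\label{sigma}
\sup_\al\int_Y|\sigma_\al|^2\,p^*b_\al\;dV_Y<\infty,
\end{equation}
where all the other metrics are smooth and fixed.

\step{2}{A flat module}

On $N_0$, consider the sheaf of sequences of holomorphic sections of $p^*P_\al$ whose $L^2(p^*b_\al)$ norms on each compact set are bounded independently of $\al$. Let $\HH$ be its sheaf-theoretic restriction to the zero section $X$. We make $\HH$ an $\OO_X$-module \emph{through $\pi$}, whereas the weights are pulled back through $p$.

Near $x_0\in X$, choose coordinates $(y,x,t)$ on $N_0$ with $y=\pi$ and $x=p$, such that the zero section is $\{y=x,\ t=0\}$. The bundles and the weights depend on $x$ only. For a polydisc $V$ in the variables $(x,t)$, let $\BB_V$ be the Banach space of sequences of holomorphic sections on $V$ with bounded $L^2(b_\al)$ norms. The Cauchy estimates in $y$ give
\begin{equation}\label{stalk}
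\HH_{x_0}=\varinjlim_{U,V}\ \OO(U,\BB_V),
\end{equation}
where $U$ runs over polydiscs in $y$, and $\OO_{X,x_0}$ acts by functions of $y$.

A sequence $\OO^a\to\OO^{a'}\to\OO^{a''}$ which is exact at $x_0$ is exact on sections over small polydiscs. By Lemma~\ref{banach} and \eqref{stalk}, it remains exact after tensoring with $\HH_{x_0}$. Therefore $\HH$ is flat over $\OO_X$.

Restriction to the zero section defines an $\OO_X$-linear map
$$r:\HH\to\GG .$$
The required bound follows from the sub-mean-value inequality in $(y,t)$ for fixed $x$, integrated in $x$ against $b_\al$.

\step{3}{A hypercohomology class}

We claim that $\sigma=(\sigma_\al)$ defines a global section of $\HH\otimes\fa$. Let $U,V$ be small as above, and let $a_1,\dots,a_l$ generate $\fa$ over $U$. The part of $Y$ over $U\times V$ is $\nu^{-1}(U)\times V$. By \eqref{sigma}, $\sigma$ is a $\BB_V$-valued holomorphic section of $\OO_W(-\Gamma)$ on $\nu^{-1}(U)$. The generators give a continuous surjection
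$$\OO(U)^l\to H^0(U,\fa)=H^0(\nu^{-1}(U),\OO_W(-\Gamma)).$$
By Lemma~\ref{banach}, $\sigma=\sum a_i\sigma_i$ with $\sigma_i\in\OO(U,\BB_V)$. The same lemma, applied to a finite presentation of $\fa$, shows that $\sum a_i\sigma_i=0$ implies $\sum\sigma_i\otimes a_i=0$ in $\HH\otimes\fa$. So the local sections $\sum\sigma_i\otimes a_i$ are independent of the choices, and they glue.

By flatness, $\HH\otimes\fa=\HH\Lt\fa$. Applying $r$, we obtain a class
$$\gamma\in\bH^0(X,\GG\Lt\fa).$$
Let $\gamma'$ be its image in $\bH^0(X,\GG\Lt\OO_Z)$. The projection $\GG\to\OO(P_\al)$ sends $\gamma'$ to $s_\al\in H^0(Z,P_\al|_Z)$, because $\sigma_\al$ restricts to $\nu^*s_\al/1_\Gamma$ on the zero section.

\step{4}{Vanishing of the obstruction}

Consider the exact sequence
$$H^0(X,\GG)\to\bH^0(X,\GG\Lt\OO_Z)\xrightarrow{\ \partial\ }\bH^1(X,\GG\Lt\II_Z).$$
Let $\KK=\ker(F_0\to\mu^*\fa)$. By (b) there is a commutative diagram with exact rows
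$$\begin{array}{ccccccccc}
0&\to&\KK&\to&F_0&\to&\mu^*\fa&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\mu^*\II_Z&\to&\OO_{\widehat X}&\to&\mu^*\OO_Z&\to&0 .
\end{array}$$
Hence the image of $\partial\gamma'$ in $\bH^1(\widehat X,\widehat\GG\Lt\mu^*\II_Z)$ comes from $\bH^1(\widehat X,\widehat\GG\Lt\KK)$. This group is zero by (a) and Proposition~\ref{vanishing}. By Lemma~\ref{cover}, $\partial\gamma'=0$. So $\gamma'$ is the image of some $(S_\al)\in H^0(X,\GG)$, and $S_\al|_Z=s_\al$ by Step 3. This contradicts Step 0 and proves Theorem~\ref{main}. \qed

\section{Subadjunction from $L^2$ extension}

\begin{theorem}\label{converse}
Let $Z\subsetneq X$ be connected projective manifolds, and let $\Gamma$ be an effective divisor on $Z$. Suppose that uniform extension holds, where $g$ dominates a smooth metric and $h$ is dominated by $|1_\Gamma|^{-2}$ times a smooth metric. Then $M$ is pseudo-effective. If $\Gamma=0$, then $M$ is nef.
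\end{theorem}

We keep these hypotheses throughout the section. Put $r=\dim Z$ and $k=n-r$; we may assume $r\ge1$. Lengths of sections are taken in fixed smooth metrics, positively curved on ample bundles. Integrals are taken against smooth volume forms. We first show that $M$ satisfies a vanishing theorem of Nadel type.

\subsection{A vanishing theorem on $Z$}

\begin{proposition}\label{nadel}
Let $B_0,B_1$ be $\QQ$-line bundles on $X$ such that $P_0=K_X+L+B_0$ is integral, and $B_1$ and $B_0-B_1$ are ample. Let $\Delta\sim_\QQ B_1|_Z$ be effective, and put $\FF=P_0|_Z\otimes\JJ(\Delta)$. Then $H^i(Z,\FF(-\Gamma))\to H^i(Z,\FF)$ is zero for $1\le i\le r$.
\end{proposition}

The proof applies $(*)$ to weights which are almost non-integrable along a hypersurface at distance $|\tau|$ from $Z$, and lets $\tau\to0$.

\step{1}{Choices}

Let $\pi:Z'\to Z$ be a log-resolution of $\Delta$. For a component $E$ of $\pi^*\Delta$, let $a_E$ be its coefficient and $k_E$ its coefficient in $K_{Z'/Z}$. Multiplying $\Delta$ and $B_1$ by a rational number slightly larger than $1$, we may assume that no $a_E$ is an integer. Call a pair $(E,j)$, with $j\ge0$ an integer, \emph{forbidden} if $j+k_E+1<a_E$. At a general point of each $E$, fix coordinates $\xi$ with $E=\{\xi_1=0\}$. A global section of a line bundle on $Z$ lies in $\JJ(\Delta)$ exactly when the coefficient of $\xi_1^j$ in its pull-back vanishes for every forbidden pair.

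Choose $m\ge3$ such that $H=mB_1$ is very ample, $\II_Z\otimes H$ is globally generated, and $m\Delta$ is the divisor of $u|_Z$ for some $u\in H^0(X,H)$. Take a general $v\in H^0(X,H)$ with $|v|\le1$, and let $U=\{v\ne0\}$. Fix an integer $\ell\ge2$ with
\begin{equation}\label{ell}
\ell\,(a_E-j-k_E-1)>(k+1)\,m\,a_E\quad\text{for all forbidden pairs.}
\end{equation}

Since $Z\cap U$ is smooth and affine, the map $\CC[U]/\II_Z^\ell\to\CC[Z\cap U]$ has a section which is a homomorphism of $\CC$-algebras. Apply this section to $u_0=(u/v)|_Z$ and lift the result to $\tilde u\in\CC[U]$. Put
$$z=u/v-\tilde u .$$
This function vanishes on $Z$. After adding to $u$ a general section of $\II_Z\otimes H$, we have $dz\ne0$ at a general point of $Z$ and at the images of the chosen points of the divisors $E$. Near these images, lift coordinates $y$ of $Z$ by the same section. We obtain coordinates $(y,z,z')$ on $X$ with
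\begin{equation}\label{normal}
Z=\{z=z'=0\},\qquad \tilde u=u_0(y)+O(|z|^\ell+|z'|^\ell).
\end{equation}
Take $N$ large and add to $\tilde u$ a general element of $v^{-N}H^0(X,\II_Z^\ell\otimes NH)$. This preserves \eqref{normal}. By Bertini's theorem, $q_0=v^Nz$ is then a section of $NH$ whose divisor $Y$ is reduced and has no component in $\{v=0\}$.

Choose a very ample $D$ on $X$ such that $\FF(jD)$ and $\FF(jD-\Gamma)$ have no higher cohomology for $j\ge1$. Take general sections $e_0,\dots,e_i$ of $D$, and write $e_+=(e_1,\dots,e_i)$ and $e=(e_0,e_+)$. Let $I_+\subset I\subset\OO_Z$ be the ideals they generate. Finally, choose rational numbers $d\in(i+1,i+2)$ and $\ep\in(0,1)$ such that
$$A=B_0-B_1-(d-i-1)D-\ep H$$
is ample. Put $P_1=P_0+(i+1)D$, and fix a section
$$s\in H^0\big(Z,I\cdot\FF((i+1)D-\Gamma)\big).$$
We shall prove that
\begin{equation}\label{goal}
s\in e_0\,H^0(Z,\FF(iD))+H^0\big(Z,I_+\FF((i+1)D)\big).
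\end{equation}

\step{2}{The weights}

Let $\beta>0$ satisfy $\ell id\beta\le1$ and $Nd\beta\le\ep$, and let $\tau\in\CC^*$ be small. Below, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\beta$ and $\tau$, and $o(\cdot)$ refers to $\tau\to0$ with $\beta$ fixed. Put $q_\tau=q_0-\tau v^N$ and $T=|q_\tau|^2/|\tau|^2$, and define
\begin{equation}\label{Phi}
e^{-\Phi}=|u-\tau v|^{-2/m}\;|q_\tau|^{-2}\;\big(T^{-i\beta}|e_0|^2+T^{\beta}|e_+|^2\big)^{-d}.
\end{equation}
Let
$$B=B_0+(i+1)D+NH=B_1+NH+dD+\ep H+A,$$
and let $b$ be its smooth metric times $e^{-\Phi}$. Write $\varphi_H,\varphi_A$ for the local weights of $H,A$. With sections read as local holomorphic functions, the weight of $b$ is the sum of $\frac1m\log|u-\tau v|^2+\varphi_A$ and
$$d\log\Big(|\tau|^{2i\beta}|q_\tau|^{2(\frac1d-i\beta)}|e_0|^2e^{(\frac\ep d+iN\beta)\varphi_H}+|\tau|^{-2\beta}|q_\tau|^{2(\frac1d+\beta)}|e_+|^2e^{(\frac\ep d-N\beta)\varphi_H}\Big).$$
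The exponents of $|q_\tau|$ and the coefficients of $\varphi_H$ are nonnegative, so $b$ is psh.

On $Z$ we have $q_\tau=-\tau v^N$ and $T=|v|^{2N}\le1$. The squared norm of the section $\tau v^Ns$ of $(P_1+NH)|_Z$ is therefore at most a constant times
$$\int_Z|s/1_\Gamma|^2\,|u-\tau v|^{-2/m}\,|v|^{-2\ep}\,|e|^{-2d}.$$
Since $2/m<1$, the mean of $|u-\tau v|^{-2/m}$ over $\arg\tau$ is $\lesssim|u|^{-2/m}$. With this replacement the integral is finite. Indeed $s/1_\Gamma\in I\cdot\JJ(\Delta)$, we have $\ep<1$ and $d<i+2$, and all the divisors involved have normal crossings on $Z'$. So there is a sequence $\tau\to0$ along which the norm of $\tau v^Ns$ is bounded, independently of $\beta$. Along it, $(*)$ gives $F\in H^0(X,P_1+NH)$ with
\begin{equation}\label{F}
F|_Z=\tau v^Ns,\qquad\int_X|F|^2e^{-\Phi}\lesssim1 .
\end{equation}

Fix a complement $V$ of $q_0H^0(X,P_1)$ in $H^0(X,P_1+NH)$. For small $\tau$ we can write $F=F_1+q_\tau f$ with $F_1\in V$ and $f\in H^0(X,P_1)$. Then
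\begin{equation}\label{F1}
F_1|_Z=\tau v^N(s+f|_Z).
\end{equation}
These spaces of sections are fixed and finite dimensional, and we give them arbitrary norms.

\step{3}{Four estimates}

Each estimate restricts the integral in \eqref{F} to a small region and applies the sub-mean-value inequality there.

\smallskip
(a) \emph{Along $Y$.} On each component of $Y$, choose a point of $U$ with $dz\ne0$, and coordinates $(z,x')$ near it. On the annulus $e^{-1/\beta}|\tau|<|z-\tau|<|\tau|$, both $T^{-i\beta}$ and $T^\beta$ are bounded. Thus $e^{-\Phi}\gtrsim|z-\tau|^{-2}$ there. Integrating over circles centered at $\tau$ gives $\int|F(\tau,x')|^2\lesssim\beta$. Now $F=F_1$ on $\{z=\tau\}$. Since $Y$ is reduced, the sum of these integrals converges, as $\tau\to0$, to the square of a norm on $V$. Hence
\begin{equation}\label{a}
\norm{F_1}\lesssim\sqrt\beta .
\end{equation}
In coordinates $(y,z,z')$ near a point of $Z\cap U$, trivialize $NH$ by $v^N$. Then \eqref{F1} and \eqref{a} give, locally uniformly in $y$,
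\begin{equation}\label{taylor}
F(y,\tau,0)=F_1(y,\tau,0)=\tau\big((s+f)(y)+O(\sqrt\beta)\big).
\end{equation}

\smallskip
(b) \emph{Along $X_+=\{e_+=0\}$.} This is a connected manifold, since $i<n$. Work near a point of $X_+\setminus Y$, where $T\asymp|\tau|^{-2}$. The region $|e_+|<|\tau|^{(i+1)\beta}$ has volume $\asymp|\tau|^{2i(i+1)\beta}$, and on it $e^{-\Phi}\gtrsim|\tau|^{2id\beta}$. Over a fixed open subset of $X_+$ we get
\begin{equation}\label{first}
\int|F|^2\lesssim|\tau|^{-2i\beta(d+i+1)},
\end{equation}
from this crude bound; but the last factor of \eqref{Phi} gives more. Both $T^{-i\beta}|e_0|^2$ and $T^\beta|e_+|^2$ are $\lesssim|\tau|^{2i\beta}$ on the region, so in fact $e^{-\Phi}\gtrsim|\tau|^{-2id\beta}$. Thus \eqref{first} improves to
$$\int|F|^2\lesssim|\tau|^{2i\beta(d-i-1)}=o(1).$$
Since $q_\tau$ is bounded away from zero there, \eqref{a} yields
\begin{equation}\label{b}
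\norm{f|_{X_+}}=O(\sqrt\beta)+o(1).
\end{equation}

\smallskip
(c) \emph{Along $\{e_0=0\}$.} At a general point of each component of $Z\cap\{e_0=0\}$, take coordinates $(y,z,z')$ with $y_1=e_0$. Fix $\tau$, let $0<\varrho<|\tau|$, and put $T_0=\varrho^2/|\tau|^2$. On the region
$$\varrho/2<|z-\tau|<\varrho,\qquad|y_1|^2<T_0^{(i+1)\beta},$$
we have $e^{-\Phi}\gtrsim\varrho^{-2}T_0^{-d\beta}$. So the integral of $|F|^2$ over $\{y_1=0,\ z=\tau\}$ is $\lesssim T_0^{\beta(d-i-1)}$. Letting $\varrho\to0$ shows that $F$ vanishes on this set. By \eqref{taylor}, near the chosen points,
\begin{equation}\label{c}
s+f=O(\sqrt\beta)\quad\text{on }Z\cap\{e_0=0\}.
\end{equation}

\smallskip
(d) \emph{Along $\Delta$.} Let $(E,j)$ be forbidden. Use the coordinates \eqref{normal} with $y=\pi(\xi)$, and define $\delta$ by $\delta^{ma_E}=|\tau|^\ell$. Consider the region
$$|\xi_1|<\delta,\qquad|\tau|^\ell/2<|z-\tau|<|\tau|^\ell,\qquad|z'|<|\tau| .$$
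On it, $(u-\tau v)/v=\tilde u+(z-\tau)=O(|\tau|^\ell)$ by \eqref{normal}. The last factor of \eqref{Phi} is $\gtrsim|\tau|^{2\ell id\beta}\ge|\tau|^2$. Hence $e^{-\Phi}\gtrsim\delta^{-2a_E}|z-\tau|^{-2}|\tau|^2$. Let $F^{(j)}(\xi_2,\dots,\xi_r)$ be the coefficient of $\xi_1^j$ in $F(\pi(\xi),\tau,0)$. The Jacobian of $\pi$ is comparable to $\xi_1^{k_E}$, and $z'$ has $k-1$ components. By the orthogonality of monomials,
$$\delta^{2(j+k_E+1-a_E)}\,|\tau|^{2k}\,\norm{F^{(j)}}_{L^2}^2\lesssim1 .$$
By \eqref{ell}, $\norm{F^{(j)}}_{L^2}=o(|\tau|)$. With \eqref{taylor} this gives
\begin{equation}\label{d}
\norm{\text{coefficient of $\xi_1^j$ in }\pi^*(s+f|_Z)}_{L^2}=O(\sqrt\beta)+o(1).
\end{equation}

\step{4}{From the estimates to cohomology}

The quantities in \eqref{c} and \eqref{d} define a seminorm on $H^0(Z,P_1)$. Its kernel is $V_0=e_0H^0(Z,\FF(iD))$. So $s+f|_Z$ is at distance $O(\sqrt\beta)+o(1)$ from $V_0$. By \eqref{b}, $f|_Z$ is at distance $O(\sqrt\beta)+o(1)$ from $V_+=H^0(Z,I_+\otimes P_1)$. Letting $\tau\to0$ and then $\beta\to0$, we find $s\in V_0+V_+$. The summand in $V_+$ lies in $I_+\cap\JJ(\Delta)$, which equals $I_+\JJ(\Delta)$ because the $e_j$ are general. This proves \eqref{goal}.

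For $\EE=\FF$ and for $\EE=\FF(-\Gamma)$, there is an exact sequence
$$0\to I_+\EE(iD)\to\EE(iD)\oplus I_+\EE((i+1)D)\xrightarrow{(e_0,\,1)}I\EE((i+1)D)\to0 .$$
The Koszul complex of $e_+$ and the choice of $D$ show that the middle term has $H^1=0$, and that $H^1(I_+\EE(iD))\cong H^i(\EE)$. We obtain surjections
$$H^0\big(I\EE((i+1)D)\big)\to H^i(\EE),$$
compatible with the inclusion $\FF(-\Gamma)\subset\FF$. By \eqref{goal}, the class of every $s$ vanishes in $H^i(\FF)$. This proves Proposition~\ref{nadel}. \qed

\subsection{Proof of Theorem~\ref{converse}}

We use the letters $M$ and $\Gamma$ also for their pull-backs.

\begin{lemma}\label{birational}
Let $\pi:Z'\to Z$ be a birational morphism of projective manifolds. Let $G$ be a line bundle and $\Delta'$ an effective $\QQ$-divisor on $Z'$ with $G-M-\Delta'$ ample. For $i\ge1$, the map
$$H^i\big((K_{Z'}+G-\Gamma)\otimes\JJ(\Delta')\big)\to H^i\big((K_{Z'}+G)\otimes\JJ(\Delta')\big)$$
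is zero.
\end{lemma}

\begin{proof}
Choose $B_0$ ample with $P_0$ integral, and so large that $\pi^*(P_0|_Z-K_Z)-G$ is linearly equivalent to an effective divisor $R$. Put $B_1=(1-\ep)B_0$ with $\ep>0$ small. Then $\pi^*(B_1|_Z)\sim_\QQ R+\Delta'+A'$ with $A'$ ample. Represent $A'$ by a general effective divisor with small coefficients. The divisor $R+\Delta'+A'$ equals $\pi^*\Delta$ for an effective $\Delta\sim_\QQ B_1|_Z$, and $\JJ(\pi^*\Delta)=\JJ(\Delta')(-R)$. The birational transformation rule and local vanishing give
$$R\pi_*\big((K_{Z'}+G)\otimes\JJ(\Delta')\big)=P_0|_Z\otimes\JJ(\Delta).$$
Now apply Proposition~\ref{nadel}.
\end{proof}

If $r=1$ and $\deg M<0$, take $G=\OO_Z$ and $\Delta'=0$. The map $H^1(K_Z-\Gamma)\to H^1(K_Z)$ is nonzero, which contradicts the lemma. So let $r\ge2$.

\smallskip
\emph{Pseudo-effectivity.} Suppose that $M$ is not pseudo-effective. By \cite{BDPP}, on some smooth birational model there are very ample divisors with $M\cdot H_1\cdots H_{r-1}<0$. Take a general pencil in each $|H_j|$ and resolve the base loci. This gives $\phi:Z'\to(\PP^1)^{r-1}$ whose general fiber is a smooth connected curve $C$ with $M\cdot C<0$.

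Put $G=\phi^*\OO(c,\dots,c)$. Since $-M$ is $\phi$-big, there is a fixed effective $\Delta'$ such that $G-M-\Delta'$ is ample for all large $c$. By Serre vanishing, for large $c$ the map of Lemma~\ref{birational} with $i=1$ is the map on global sections induced by
$$R^1\phi_*\big(K_{Z'}(-\Gamma)\otimes\JJ(\Delta')\big)\to R^1\phi_*\big(K_{Z'}\otimes\JJ(\Delta')\big),$$
twisted by $\OO(c,\dots,c)$. At a general point, this sheaf map is a surjection onto $H^1(C,K_C\otimes\JJ(\Delta'))\ne0$. So the map of the lemma is nonzero for large $c$, a contradiction.

\smallskip
\emph{Nefness.} Let $\Gamma=0$, so that the groups in Lemma~\ref{birational} vanish. Suppose that $M\cdot C<0$ for an irreducible curve $C$. After blowing up points, we may assume that $C$ is smooth.

Take a line bundle $H_1$ such that $\II_C\otimes H_1$ is the product of a globally generated sheaf and a very ample bundle. Let $Z'$ be the blow-up of the points cut on $C$ by a general member of $|H_1|$, with exceptional divisor $E$. We write $C$ also for its strict transform. The bundle $H_1-E$ is globally generated and trivial on $C$, and $C$ is the only curve which it contracts. Since $-M$ is ample relative to this contraction, a large multiple $G$ of $H_1-E$ satisfies
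$$G|_C\cong\OO_C,\qquad G-M\text{ is ample}.$$

For $D$ sufficiently ample, $r-1$ general sections of $\II_C\otimes D$ generate the ideal $\mathfrak q$ of a reduced complete intersection curve $C\cup R$. Let $T$ be an effective divisor containing $R$ but not $C$. For small rational numbers $0<\delta<\ep$, put
$$\JJ_1=\JJ(\mathfrak q^{\,r-1-\delta}\cdot\ep T)\ \supset\ \JJ_2=\JJ(\mathfrak q^{\,r-1}\cdot\ep T).$$
These are the multiplier ideals of $\QQ$-divisors in the classes $(r-1-\delta)D+\ep T$ and $(r-1)D+\ep T$. Put $P=K_{Z'}+G+(r-1)D$. By Lemma~\ref{birational}, $P\otimes\JJ_1$ and $P\otimes\JJ_2$ have no higher cohomology. Hence $H^1(P\otimes\JJ_1/\JJ_2)=0$.

The two ideals agree outside $C\cup R$, and both equal $\II_R$ at the generic points of $R$. At the generic point of $C$ they are $\OO$ and $\II_C$. So the natural map $\JJ_1/\JJ_2\to\II_R/\mathfrak q$ has kernel and cokernel of finite support. By adjunction and duality for $C\subset C\cup R$,
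$$P\otimes\II_R/\mathfrak q\cong\mathcal Hom(\OO_C,\omega_{C\cup R})\otimes G\cong K_C .$$
Thus $H^1(C,K_C)=0$, which is false. This proves Theorem~\ref{converse}. \qed

\section{Applications}

\subsection{Log-canonical centers}

\begin{proposition}\label{lc}
Let $X$ be normal and projective, and let $(X,D)$ be an lc pair with $D\ge0$. Let $Z\not\subset X_{\rm sing}$ be a maximal lc center, and let $L=D+A$ with $A$ ample. Then Corollary~\ref{singular} applies, with $Z'$ a divisor of discrepancy $-1$ over $Z$. The resulting metric $h$ is finite on a dense Zariski open subset of $Z$, and $g$ is locally bounded away from zero on $X_{\rm reg}$.
\end{proposition}

\begin{proof}
We use the standard tie-breaking argument. Take a log-resolution $f$ with an effective exceptional $\QQ$-divisor $\Theta$ such that $-\Theta$ is $f$-ample. Let $E_1,\dots,E_l$ be the divisors on $X'$ of discrepancy $-1$ with image $Z$. Put $\theta_j={\rm ord}_{E_j}\Theta$ and $c_j={\rm ord}_{E_j}D_{\rm red}>0$; the latter is defined because $X$ is smooth at the generic point of $Z$. After perturbing $\Theta$ and renumbering, $\theta_j/c_j$ is maximal only for $j=1$.

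For large divisible $a$, choose $H\in|D_{\rm red}+aA|$ not containing $Z$. Then $T=H-D_{\rm red}\sim aA$ is Cartier. Write $f^*(K_X+D)=K_{X'}+E_1+\Delta_0$. For a small rational $\delta>0$, put $\ep=\delta\theta_1/c_1$ and
$$\Delta=\Delta_0+\ep f^*T+\delta\Theta,\qquad A'=(1-a\ep)f^*A-\delta\Theta .$$
Then $A'$ is ample, $f_*\Delta\ge0$, and $E_1$ does not occur in $\Delta$. Also $f^*(K_X+L)=K_{X'}+L'+\Delta$ with $L'=E_1+A'$. For $Z'=E_1$, the subadjoint bundle is $A'|_{E_1}$, and $\II_{E_1}\otimes L'=A'$. So (S) and (V) hold.

Over the generic point of $Z$, the divisor $E_1+\Delta$ has simple normal crossings and all coefficients of $\Delta$ are less than $1$. Thus the fiber integral is generically finite. Over $X_{\rm reg}$ we have $\Delta+K_{X'/X}=f^*(D+\ep T)+\delta\Theta-E_1$. This divisor is effective, since its coefficient along $E_1$ is that of $K_{X'/X}$. This gives the assertion on $g$.
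\end{proof}

\begin{remark}\label{compare}
This recovers uniform extension in the setting of \cite[Theorem 4.2]{K10}, with two differences in the norm on $Z$. First, the boundary is perturbed by an arbitrarily small amount. Second, $h$ is the fiber integral itself, whereas \cite{K10} puts a smooth metric on the moduli part of Kawamata's formula. For a given boundary, the two metrics differ by a weight with zero Lelong numbers \cite[Theorem 1.1]{K19}.
\end{remark}

\subsection{Projective space}

\begin{theorem}\label{Pn}
Let $Z\subset\PP^n$ be any irreducible subvariety. Let $L=\OO(t)$ with a smooth metric $g$, and let $h$ be a positive metric of $M$. The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] Uniform extension holds.
\item[{\rm (ii)}] For every integer $m\ge t-n-1$, each section of $\OO_Z(m)$ which is $L^2$ for $h$ is the restriction of a section of $\OO_{\PP^n}(m)$.
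\end{enumerate}
\end{theorem}

\begin{proof}
For (i)$\Rightarrow$(ii), take $B=\OO(m-t+n+1)$ with the Fubini--Study metric.

Assume (ii), and put $m_0=\lceil t\rceil-n-1$. The curvature of $h_1$ dominates $\ep\nu^*\omega$, whose class is big. Replace a small multiple of this form by a K\"ahler current in the same class. By openness \cite{GZb} and H\"older's inequality, the metric stays locally integrable. Nadel vanishing gives $H^i(W,\nu^*\OO(m)-\Gamma)=0$ for $i>0$ and $m\ge m_0$. Taking $m$ large shows that $R^i\nu_*\OO_W(-\Gamma)=0$ for $i>0$. Hence $H^i(\PP^n,\fa(m))=0$ for $i>0$ and $m\ge m_0$.

It follows that the local cohomology of the graded module $Q=\bigoplus_{m\ge m_0}H^0(\fa(m))$ over $R=\CC[x_0,\dots,x_n]$ vanishes in degrees $\ge m_0$. This bounds the syzygies of $Q$, as in \cite{Tr}. Let $R(-d)$ be a summand of the minimal free resolution with $d$ maximal, and say it occurs in step $j$. By minimality, the differentials of the dual complex vanish in degree $-d$. So ${\rm Ext}^j_R(Q,R)_{-d}\ne0$. By local duality, $Q$ has nonzero local cohomology in degree $d-n-1$. Therefore $d\le m_0+n<t$.

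Sheafifying, we obtain a resolution of $\fa$ by sums of bundles $\OO(-d)$ with $d<t$. This is hypothesis (a) of Theorem~\ref{main}. By (ii), the generators of $Q$ lift to polynomials, which is hypothesis (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
The choice of smooth metrics does not matter. If $t>t_0$, then $M$ is ample and Theorem~\ref{Pn}(ii) holds, so uniform extension holds. If $t<n+1+\tau(Z)$, then $M$ is not nef, and uniform extension fails by Theorem~\ref{converse}. If $t\le n+1+m(Z)$, it fails for $B=\OO(m(Z)-t+n+1)$ with the Fubini--Study metric.
\end{proof}

For example, the threshold is $n+1-2/n$ for the rational normal curve in $\PP^n$, and $9/2$ for the Veronese surface in $\PP^5$. These varieties are projectively normal, so the failure below the threshold is not a failure of sections to extend. It is the estimate that fails.

\subsection{A point which is not a log-canonical center}

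\begin{theorem}\label{abelian}
Let $(X,\Theta)$ be a principally polarized abelian variety of dimension $n$. Let $Z=\{0\}$ and $L=t\Theta$ with $t\in\QQ$.
\begin{enumerate}
\item[{\rm (i)}] Uniform extension holds for smooth metrics if and only if $t>1$.
\item[{\rm (ii)}] If $n=2$, $X$ has Picard number one and $t\le8/7$, then there is no effective $\QQ$-divisor $D\equiv t\Theta$ which is lc near $0$ and has $\{0\}$ as an lc center.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $t\le1$, let $P$ be the line bundle of a translate of $\Theta$ through $0$. Then $B=P-L$ has a smooth semipositive metric, but every section of $P$ vanishes at $0$.

Let $t>1$, and let $\mu$ be multiplication by an integer $q$. The basepoint-freeness threshold of a polarization is at most $1$ \cite[Section 8]{JP}. In the present case this says that
$$H^i(X,\mu^*\II_0\otimes\OO(k\Theta))=0\qquad\text{for $i>0$ and integers }k>q^2 .$$
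Hence $\mu^*\II_0\otimes\OO((q^2+1+3n)\Theta)$ is $0$-regular for the very ample bundle $3\Theta$. A $0$-regular sheaf is globally generated. The kernel of its evaluation map is $(n+1)$-regular, by Mumford's theorem \cite[Theorem 1.8.5]{L} and the vanishing of the higher cohomology of ample bundles on $X$. Iterating, we get an exact sequence $F_n\to\dots\to F_1\to\mu^*\II_0\to0$. Here $F_j$ is a sum of copies of $\OO(-k_j\Theta)$, and $k_j-q^2$ depends only on $n$ and $j$. Since $\mu^*L\equiv tq^2\Theta$, condition (V) holds for large $q$. Condition (S) is empty for a point.

(ii) Suppose that $D$ exists. On a smooth surface, every divisor computing the minimal log discrepancy of an lc pair is obtained by a weighted blow-up \cite{Kw}. So there is a weighted blow-up $X_1\to X$ at $0$, with coprime weights $a,b$, whose exceptional curve $E$ has discrepancy $-1$. We have $E^2=-1/ab$ and $K_{X_1}+E=(a+b)E$. The strict transform of $D$ is $D_1\equiv t\Theta-(a+b)E$.

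Since $D_1^2\le2t^2-4<0$, some component $C$ of $D_1$ has $D_1\cdot C<0$. Then $C^2<0$ and $C$ meets $E$. In particular the coefficient of $C$ in $D_1$ is at most $1$. Write $C\equiv k\Theta-x(a+b)E$ with $k$ a positive integer. The effective cone of $X_1$ is spanned by $E$ and $C$, so $x\ge k/t\ge7k/8$.

The normalization of $C$ has genus at least $2$, because $X$ is simple. The different of $(X_1,C+E)$ on it is effective, and has a coefficient at least $1$ over $C\cap E$ \cite[Section 4.1]{Ko}. Using also $(D_1-C)\cdot C\ge0$, we get
$$3\le(K_{X_1}+E+C)\cdot C\le(K_{X_1}+E+D_1)\cdot C=2tk .$$
Thus $k\ge2$ and $x>1$. But then
$$3\le(K_{X_1}+E+C)\cdot C=2k^2-x(x-1)\frac{(a+b)^2}{ab}\le\frac72k-\frac{17}{16}k^2\le\frac{49}{17},$$
which is a contradiction.
\end{proof}

\end{document}
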